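\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\myi}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tq}{\tilde{q}^{\eps}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An energy estimate for the semiclassical defocusing nonlinear Schr\"odinger equation on the half-line}
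\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Qin associated an explicit Riemann-Hilbert problem with rapidly oscillating Dirichlet data for the defocusing nonlinear Schr\"odinger equation on the half-line. They proved that the solution it generates recovers the initial data, the Dirichlet data, and the formally predicted Neumann data in the semiclassical limit. We give a shorter proof under the same hypotheses. The matrix problem is rewritten as a scalar real-linear problem with positive coefficients, for which orthogonality of Hardy spaces bounds the error of any trial function by its residual. One explicit trial function then serves for both the initial and the boundary values. No lenses, $\overline\partial$-problems, local parametrices, or special functions are needed. The logarithmic error bound is improved to a power of the semiclassical parameter.
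\end{abstract}
\maketitle

\section{Introduction}
We study the defocusing nonlinear Schr\"odinger equation
\begin{equation}
\myi\eps q_t+\eps^2q_{xx}-2|q|^2q=0,\qquad x>0,\quad t>0,
\label{eq:NLS}
\end{equation}
for small $\eps>0$, with the data
\begin{equation}
q(x,0)=0,\qquad q(0,t)=H(t)e^{\myi S(t)/\eps}.
\label{eq:data}
\end{equation}
Equation \eqref{eq:NLS} has a Lax pair, the spatial half of which is
\begin{equation}
\eps\frac{\partial\Psi}{\partial x}=\begin{bmatrix}-\myi k&q\\ q^*&\myi k\end{bmatrix}\Psi.
\label{eq:Lax}
\end{equation}
The unified transform method \cite{FIS} uses the Lax pair to express $q$ through a Riemann-Hilbert problem. To write that problem down, however, one needs the Neumann data $\eps q_x(0,t)$, which are not given.

\subsection{The semiclassical approximation of the Neumann data}
A plane wave with amplitude $H$, wavenumber $U/\eps$, and frequency $-S'/\eps$ solves \eqref{eq:NLS} exactly when
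\begin{equation}
S'=-U^2-2H^2.
\label{eq:S}
\end{equation}
If $q$ resembles such a wave near $x=0$, one therefore expects $\eps q_x(0,t)\approx\myi U(t)q(0,t)$. Starting from this approximation, Miller and Qin \cite{MQ} arrived at an explicit problem, Riemann-Hilbert Problem~\ref{rhp} below, which defines an exact solution $\tq(x,t)$ of \eqref{eq:NLS}. Their main theorems say that $\tq$ satisfies \eqref{eq:data}, and has the expected Neumann data, up to errors $\cO((\log\eps^{-1})^{-1/2})$.

\subsection{Main results and outline of the paper}
We prove these theorems in the following slightly stronger form. The functions $H$ and $U$ satisfy Assumption~\ref{ass} below, which is the hypothesis of \cite{MQ} and which defines the times $t_\fa$ and $t_\fb$. We fix any $\gamma\in(0,\tfrac16)$, and all estimates refer to the limit $\eps\downarrow0$.

\begin{theorem}[recovery of the initial data]\label{thm:initial}
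For each $x_0>0$, we have $\tq(x,0)=\cO(\eps^\gamma)$ uniformly for $x\ge x_0$.
\end{theorem}

\begin{theorem}[recovery of the boundary data]\label{thm:boundary}
For every $t>0$,
\begin{equation}
\tq(0,t)=H(t)e^{\myi S(t)/\eps}+\cO(\eps^\gamma)\quad\text{and}\quad
\eps\tq_x(0,t)=\myi U(t)H(t)e^{\myi S(t)/\eps}+\cO(\eps^\gamma).
\end{equation}
The errors are uniform on compact subsets of $(0,\infty)\setminus\{t_\fa,t_\fb\}$.
\end{theorem}

The proof of Theorem~\ref{thm:initial} also gives \cite[Corollary 1]{MQ}. The function $\Phi$ appearing here is defined in \eqref{eq:tauPhi}.

\begin{corollary}[the vacuum domain]\label{cor}
Let $t\ge0$ and $X(t):=\sup_k(\Phi'(k)-4tk)$. Then $\tq(x,t)=\cO(\eps^\gamma)$ for $x>X(t)$.
\end{corollary}

After recalling the construction of $\tq$ in \S\ref{sec:setup}, we show in \S\ref{sec:scalar} that symmetry reduces the matrix problem to a scalar one, which obeys an energy estimate with constant $1$. In \S\ref{sec:analysis} we apply this estimate to a trial function whose argument is a sawtooth function of the phase. The outcome is Proposition~\ref{prop}. The two theorems follow from it by inserting an explicit complex phase function $g$, which for Theorem~\ref{thm:initial} is $g=0$.

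\subsection{Related work}
The semiclassical half-line problem was studied earlier by Kamvissis \cite{Kam}, for a different class of data. The only previous proofs of the two theorems known to us are those in \cite[\S4]{MQ}, which use the steepest descent method \cite{DZ,DVZ}. There, the initial values require a hybrid Riemann-Hilbert-$\overline\partial$ problem in the manner of \cite{MM}. The boundary values require the solution of moment conditions for $g$, lenses in four configurations, four Airy parametrices, and small-norm theory. Both proofs also need a complex-analytic study of the jump matrix at the ends of its support. All of these steps are absent here.

Several ingredients of our proof are borrowed. The function $g$, with its bands, voids, and saturated regions, comes from \cite{DVZ}. The formula for $\partial g/\partial t$, the sign arguments based on it, and the loop integral for $\Phi$ are from \cite{MQ}, and are rederived below. We take the time integral of that formula as the definition of $g$. Tovbis and Venakides \cite{TV} gave an analogous representation in the focusing case.

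The scalar problem is an $\R$-linear conjugation problem of Markushevich type (see \cite{Sab}). Our energy estimate is the hypercircle identity of Prager and Synge \cite{PS} for this problem, and is a quantitative form of Zhou's vanishing lemma \cite{Zhou}. Dual extremal problems have long been used to obtain strong asymptotics, by Widom \cite{Wid} for orthogonal polynomials and by Peherstorfer, Volberg, and Yuditskii \cite{PVY} in a scattering setting. Our trial function is akin to the discretized potentials used by Totik \cite{Tot} for varying weights; see \cite{DY} for recent extensions of his theorem. Finally, Piorkowski \cite{Pio} showed that local parametrices can be avoided after opening lenses, provided an a priori $L^p$ bound on the solution is known. We do not need such a bound as an input.

\section{The Boundary Data and the Inverse Problem}
\label{sec:setup}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $k$ and of small $\eps$, and $A\asymp B$ if also $B\lesssim A$. An asterisk denotes complex conjugation, $f^\sharp(k):=f(k^*)^*$, and $\chi_E$ is the indicator function of $E$.

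The norm of $L^2(\R)$ is $\|\cdot\|$. This space is the orthogonal sum of the Hardy spaces $\cH_\pm$ of the half-planes $\C_\pm$ \cite{Gar}. The projection $\Pi_+h$ onto $\cH_+$ is the boundary value from $\C_+$ of $(2\pi\myi)^{-1}\int h(s)(s-k)^{-1}ds$. With $\Pi_-:=1-\Pi_+$ we have
\begin{equation}
\Pi_+(h^*)=(\Pi_-h)^*\quad\text{and}\quad
\|\Pi_-h\|^2=\frac1{2\pi}\int_0^\infty\left|\int_\R h(k)e^{\myi\eta k}\,dk\right|^2d\eta.
\label{eq:Hardy}
\end{equation}

\subsection{The class of data}
The phase $S$ is obtained by integrating \eqref{eq:S} from an arbitrary value $S(0)$.

\begin{assumption}\label{ass}
The functions $H$ and $U$ are real analytic for $t>0$ and have the following properties.
\begin{itemize}
\item $H>0$ and $\inf(U-2H)>0$. As $t\to\infty$, the functions $H$ and $U'$ and all their derivatives decay faster than any power of $t$.
\item The analytic continuations of $H$ and $U$ satisfy $H\sim h_0t^{1/2}$, $H'\sim\frac12h_0t^{-1/2}$, $U=U_0+o(t^{1/2})$, and $U'=\cO(t^{-1/2})$ as $t\to0$ in the right half-plane, where $h_0,U_0>0$.
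\item The only critical point of $\fa:=-\frac12U-H$ is a nondegenerate minimum at $t_\fa$. The only critical point of $\fb:=-\frac12U+H$ is a nondegenerate maximum at $t_\fb$.
\end{itemize}
\end{assumption}

Put $k_0:=-\frac12U_0$, $k_\fa:=\fa(t_\fa)$, $k_\fb:=\fb(t_\fb)$, and $I:=[k_\fa,k_\fb]$. Then $k_\fa<k_0<k_\fb<0$. For $k$ in the interior of $I$, the sets $\{\fa<k\}$ and $\{\fb>k\}$ are nonempty open intervals covering $(0,\infty)$. Their intersection is therefore a nonempty interval $(t_-(k),t_+(k))$, possibly with $t_-=0$ or $t_+=\infty$.

Let $r(k;s)$ be analytic for $k\notin[\fa(s),\fb(s)]$, with
\[
r^2=(k-\fa(s))(k-\fb(s))=(k+\tfrac12U(s))^2-H(s)^2,\qquad r\sim k\quad\text{as }k\to\infty.
\]
Its boundary value $r_+$ from $\C_+$ is positive imaginary for $t_-(k)<s<t_+(k)$ and is real otherwise. For $s<t_-(k)$ it has the sign of $k-k_0$. The two transforms of the data introduced in \cite{MQ} can thus be written as
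\begin{equation}
\tau(k):=\int_0^\infty(U(s)-2k)\,\Im r_+(k;s)\,ds,\qquad
\Phi(k):=\tfrac12S(0)-\int_0^{t_-(k)}(U(s)-2k)\,r(k;s)\,ds.
\label{eq:tauPhi}
\end{equation}
Let $\Delta(k;t)$ be the first of these integrals taken over $(0,t)$ only.

\begin{lemma}\label{lem:tau}
If $k\in[\fa(t),\fb(t)]$ has distance $d$ from the nearer endpoint, then $\Delta(k;t)\gtrsim d^{3/2}$ and $\tau(k)-\Delta(k;t)\gtrsim d^{3/2}$, locally uniformly in $t>0$. Also, $\tau(k)\gtrsim\dist(k,\partial I)^{3/2}$ on $I$.
\end{lemma}
\begin{proof}
The integrand is nonnegative, and it is $\gtrsim d^{1/2}$ for $|s-t|\le cd$ if $c>0$ is small. This gives the first claim. Taking $t=t_\fa$ and $t=t_\fb$ gives the second claim near $\partial I$. In the interior of $I$, $\tau$ is positive, and it is continuous because the integrand is $\cO(H(s))$.
\end{proof}

\subsection{The Riemann-Hilbert problem}
For $k\in I$ set
\[
\theta:=kx+2k^2t,\qquad Y:=\sqrt{1-e^{-2\tau/\eps}},\qquad R:=Ye^{2\myi(\theta-\Phi)/\eps},
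\]
and set $\tau=Y=R=0$ on $\R\setminus I$.

\begin{rhp}\label{rhp}
Determine a $2\times2$ matrix $\mathbf M(k)$ satisfying these conditions.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf M$ is analytic in $\C_\pm$ and H\"older continuous up to $\R$, with boundary values $\mathbf M_\pm$.
\item[]\textbf{Jump Condition:} $\mathbf M_+=\mathbf M_-\begin{bmatrix}1-|R|^2&-R^*\\R&1\end{bmatrix}$ on $\R$.
\item[]\textbf{Normalization:} $\mathbf M(k)\to\mathbb I$ as $k\to\infty$.
\end{itemize}
\end{rhp}

This is the usual inverse scattering problem for \eqref{eq:Lax}, with a compactly supported reflection coefficient of modulus less than $1$. We take for granted only the standard facts that define $\tq$ (see \cite{Zhou,FT}). For each $\eps>0$ the solution exists, is unique, and is smooth in $(x,t)$. The function $\tq:=2\myi\lim_{k\to\infty}kM_{12}$ solves \eqref{eq:NLS}, and $\mathbf M\operatorname{diag}(e^{-\myi\theta/\eps},e^{\myi\theta/\eps})$ solves \eqref{eq:Lax} with $q=\tq$. By uniqueness and the symmetry of the jump matrix, $M_{22}=M_{11}^\sharp$ and $M_{12}=M_{21}^\sharp$.

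\section{Reduction to a Scalar Problem}
\label{sec:scalar}
For a constant $\mu$ with $|\mu|=1$, put $m:=M_{11}+\mu M_{21}$. The row vector $(1,\mu)\mathbf M$ equals $(m,\mu m^\sharp)$, so the jump condition gives
\begin{equation}
m_+-\mu R\,m_+^*=(1-|R|^2)\,m_-.
\label{eq:m}
\end{equation}

\begin{lemma}\label{lem:Schur}
The ratio $W:=M_{21}/M_{11}$ is analytic in $\C\setminus I$, satisfies $|W|\le1$ there, and has the expansion
\begin{equation}
W=\frac{\myi(\tq)^*}{2k}+\frac{\eps(\tq_x)^*}{4k^2}+\cO(k^{-3}),\qquad k\to\infty.
\label{eq:W}
\end{equation}
\end{lemma}
\begin{proof}
Multiplying \eqref{eq:m} by $m_+^*$ shows that $\Re(m_+m_-^*)\ge0$. Now $m_+m_-^*$ is the boundary value of $mm^\sharp$, which is bounded and analytic in $\C_+$ and tends to $1$ at infinity. Hence $\Re(mm^\sharp)>0$ in $\C_+$, and $m$ has no nonreal zeros. As $\mu$ is arbitrary, $|M_{21}|\ne|M_{11}|$ in $\C_\pm$. The normalization then forces $|M_{21}|<|M_{11}|$ there. Thus $W$ is meromorphic and bounded by $1$ off $I$, hence analytic. Finally, \eqref{eq:Lax} gives $\eps W_x=(\tq)^*+2\myi kW-\tq W^2$, and comparing powers of $k$ yields \eqref{eq:W}.
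\end{proof}

Let $\sigma$ be a real number. Let $g=g^\sharp$ be analytic off $I$, continuous up to $I$ from each side, and zero at infinity. For $\nu=\pm1$ define, on $I$,
\begin{equation}
\Delta:=\Im g_+,\qquad\phi:=\theta-\Phi-\Re g_++\tfrac12\sigma,\qquad\psi:=\frac\phi\eps+\frac{\nu\pi}4,
\label{eq:phi}
\end{equation}
and put $\Delta=\psi=0$ on $\R\setminus I$. Our unknown is
\begin{equation}
u=u^{(\nu)}:=\bigl(M_{11}+\myi\nu e^{\myi\sigma/\eps}M_{21}\bigr)e^{-\myi g/\eps},\qquad u_\pm\in1+\cH_\pm.
\label{eq:u}
\end{equation}
By \eqref{eq:m}, the functions $z_\pm:=e^{-\myi\psi}u_\pm$ satisfy $z_+-Yz_+^*=e^{-2(\tau-\Delta)/\eps}z_-$. Since $1-Y=e^{-2\tau/\eps}/(1+Y)$, the real and imaginary parts of this equation are
\begin{equation}
\Re z_-=p_1\Re z_+,\qquad\Im z_+=p_2\Im z_-,\qquad\text{where}\quad
p_1:=\frac{e^{-2\Delta/\eps}}{1+Y},\quad p_2:=\frac{e^{-2(\tau-\Delta)/\eps}}{1+Y}.
\label{eq:scalar}
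\end{equation}

For an arbitrary pair $f=(f_+,f_-)$ of functions on $\R$, we now write $z_\pm:=e^{-\myi\psi}f_\pm$ and measure the failure of \eqref{eq:scalar} by
\begin{equation}
\rho[f]:=\frac{(\Re z_--p_1\Re z_+)^2}{p_1}+\frac{(\Im z_+-p_2\Im z_-)^2}{p_2},\qquad
\cE(f):=\left(\int_\R\rho[f]\,dk\right)^{1/2}.
\label{eq:E}
\end{equation}
Note that $\cE$ obeys the triangle inequality.

\begin{lemma}[energy estimate]\label{lem:energy}
If $f_\pm\in1+\cH_\pm$, then $\|f_+-u\|_{L^2(\R\setminus I)}\le\cE(f)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scalar}, $\rho[f]=\rho[f-u]$. Write $e^{-\myi\psi}(f_\pm-u_\pm)=a_\pm+\myi b_\pm$ with $a_\pm$ and $b_\pm$ real. Then
\[
\rho[f-u]=p_1a_+^2+p_2^{-1}b_+^2+p_1^{-1}a_-^2+p_2b_-^2-2\,\Re\bigl[(f_+-u_+)(f_--u_-)^*\bigr].
\]
The last term integrates to zero because $\cH_+\perp\cH_-$. The other terms are nonnegative, and $p_1=p_2=1$ outside $I$.
\end{proof}

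\section{Semiclassical Analysis}
\label{sec:analysis}
\subsection{Admissible phase functions}
Let $B$ be either an interval $[\alpha,\beta]\subset I$ with $\alpha<\beta$, called the \emph{band}, or the empty set. Define
\[
d(k):=\min\{1,|k-\alpha|,|k-\beta|\},\qquad
P(k)=P^{(\nu)}(k):=\left(\frac{k-\beta}{k-\alpha}\right)^{\nu/4},\qquad
\Lambda(k):=\log\frac{|I|}{\dist(k,\partial I)}.
\]
The power is the principal one, and $\Lambda$ is defined in the interior of $I$. If $B$ is empty, we put $d=P=1$. On the real axis $|P|\lesssim d^{-1/4}$. Moreover $P>0$ off $B$, while $P_\pm=|P|e^{\pm\myi\nu\pi/4}$ on $B$.

\begin{definition}\label{def}
An $\eps$-independent pair $(g,\sigma)$ is \emph{admissible} at $(x,t)$, with band $B$, if $\phi$ extends continuously to $I$ and the following hold.
\begin{enumerate}
\item[(i)] On $B$ we have $\phi=0$ and $\min\{\Delta,\tau-\Delta\}\gtrsim d^{3/2}$.
\item[(ii)] Each component of $(k_\fa,k_\fb)\setminus B$ is either a \emph{void}, where $\Delta=0$ and $\phi'>0$, or a \emph{saturated region}, where $\Delta=\tau$ and $\phi'<0$.
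\item[(iii)] On $(k_\fa,k_\fb)\setminus B$, $\phi$ is of class $C^2$ and
\[
|\phi'|\asymp KL,\qquad|\phi''|\lesssim K|L'|,\qquad d^{1/2}\lesssim L\lesssim d^{1/2}\Lambda.
\]
Here $K\ge1$ is a number, and the domain of $L$ splits into at most two intervals on each of which $L$ is $C^1$ and monotone.
\end{enumerate}
\end{definition}

The number $K$ serves only to make Theorem~\ref{thm:initial} uniform as $x\to\infty$.

\begin{proposition}\label{prop}
If $(g,\sigma)$ is admissible at $(x,t)$, then
\[
\tq=\tfrac12(\beta-\alpha)e^{\myi\sigma/\eps}+\cO(\eps^\gamma),\qquad
\eps\tq_x=-\tfrac{\myi}2(\beta^2-\alpha^2)e^{\myi\sigma/\eps}+\cO(\eps^\gamma),
\]
where the leading terms are read as zero if $B$ is empty. The error bounds depend on $(x,t)$ only through the implicit constants in Definition~\ref{def}, and they do not depend on $K$.
\end{proposition}

To motivate the proof, let $G_+$ be the union of the voids and $G_-$ the union of the saturated regions. We will see that the pair
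\begin{equation}
v_+:=P_+\cdot\bigl(1+\chi_{G_+}e^{2\myi\psi}\bigr),\qquad v_-:=P_-\cdot\bigl(1-\chi_{G_-}e^{2\myi\psi}\bigr)
\label{eq:v}
\end{equation}
has a small residual. However, $v_\pm$ need not lie in $1+\cH_\pm$. We cannot simply project onto these spaces, because the weights $1/p_j$ are exponentially large on parts of $I$. On those parts we will change only the modulus of $v_\pm$, and this is invisible to the large weights.

\subsection{The trial function}
Put $\delta:=\eps^{1/6}\log\eps^{-1}$.

\begin{lemma}\label{lem:trial}
Suppose that $\phi$ is continuous on $I$, vanishes on $B$, and satisfies \textup{(iii)}. Let $G$ be the subset of $(k_\fa,k_\fb)\setminus B$ where $\phi'>0$, and let $\psi=\phi/\eps+\nu\pi/4$. Then there is $f\in1+\cH_+$ such that $e^{-\myi\psi}f$ is real almost everywhere on $G\cup B$ and
\[
\|f-v\|\lesssim\delta,\qquad\text{where}\quad v:=P_+\cdot(1+\chi_Ge^{2\myi\psi}).
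\]
\end{lemma}
\begin{proof}
Replacing $(\phi,\eps)$ by $(\phi/K,\eps/K)$, we may assume $K=1$. The set $J:=G\cup B$ is an interval on which $\psi$ is nondecreasing. If $J$ is empty, take $f=1$.

\smallskip\noindent\emph{Step 1: construction.}
Define the two length scales
\[
\lambda(k):=\max\{d(k),\eps^{2/3}\},\qquad\ell(k):=\tfrac12\eps\lambda(k)^{-1/2}.
\]
Then $\frac12\eps\le\ell\le\frac12\eps^{2/3}\le\frac12\lambda$. Since $\lambda$ is $1$-Lipschitz,
\begin{equation}
\ell(s)\asymp\ell(k)\quad\text{whenever}\quad|s-k|\le\tfrac12\lambda(k).
\label{eq:slow}
\end{equation}
On $J$, let $\xi$ be the reduction of $\psi$ modulo $\pi$ to $[-\frac\pi2,\frac\pi2)$. Beyond each endpoint $k_1$ of $J$, continue $\xi$ linearly from its limit at $k_1$ to zero over an interval of length $\ell(k_1)$. Put $\xi=0$ elsewhere, and define
\[
f(k):=\exp\left(\frac1\pi\int_\R\frac{\xi(s)\,ds}{s-k}\right),\qquad k\in\C_+.
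\]
On $\R$ we have $f=\exp(2\myi\Pi_+\xi)$. Its argument is $\xi$, so $e^{-\myi\psi}f$ is real on $J$.

\smallskip\noindent\emph{Step 2: an oscillatory integral.}
For any interval $E$, any $N\ge1$, and any $\eta\ge0$,
\begin{equation}
\left|\int_{E\cap G}e^{\myi(N\phi+\eta k)}\,dk\right|\lesssim\frac1{N\inf_Ed^{1/2}+N^{2/3}+\eta}.
\label{eq:vdC}
\end{equation}
Indeed, on an interval where $L$ is monotone, one integration by parts bounds the integral by
\[
2\sup\frac1{N\phi'+\eta}+\int\frac{N|\phi''|\,dk}{(N\phi'+\eta)^2}
\lesssim\sup\frac1{NL+\eta}+\int\frac{N|L'|\,dk}{(NL+\eta)^2}\lesssim\frac1{N\inf L+\eta}.
\]
This proves \eqref{eq:vdC} without the term $N^{2/3}$. If we first remove the set $\{d<N^{-2/3}\}$, the same estimate gives the bound $\cO(N^{-2/3})$. The smaller of the two bounds yields \eqref{eq:vdC}.

\smallskip\noindent\emph{Step 3: comparison of $f$ and $v$.}
We can write
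\begin{equation}
\xi=\frac{\nu\pi}4\chi_B+\Im h+\xi\chi_{\R\setminus J},\qquad
h:=\chi_G\log(1+e^{2\myi\psi})=\chi_G\sum_{n\ge1}\frac{(-1)^{n-1}}ne^{2\myi n\psi}.
\label{eq:series}
\end{equation}
The series converges in $L^2$, since its partial sums are dominated by $C+\bigl|\log|\cos\psi|\bigr|$. This function is in $L^2(G)$, because $\cos\psi$ has finitely many zeros in $\overline G$, none of them in $B$, and $\psi'$ is bounded below near each. By \eqref{eq:Hardy} and \eqref{eq:vdC}, $\|\Pi_-(\chi_Ge^{\myi N\phi})\|\lesssim N^{-1/3}$. Therefore
\[
\|\Pi_-h\|\lesssim\sum_{n\ge1}n^{-1}(n/\eps)^{-1/3}\lesssim\eps^{1/3}.
\]
Also $\|\xi\chi_{\R\setminus J}\|\lesssim\eps^{1/3}$. Now $2\myi\Pi_+(\frac{\nu\pi}4\chi_B)=\log P_+$, and $2\myi\Pi_+\Im h=h-2\Re\,\Pi_-h$ by \eqref{eq:Hardy}. We conclude that
\begin{equation}
f=ve^F\quad\text{with}\quad\|F\|\lesssim\eps^{1/3}.
\label{eq:F}
\end{equation}

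\smallskip\noindent\emph{Step 4: an upper bound for $f$.}
We claim that, almost everywhere on $\R$,
\begin{equation}
|f|\lesssim\lambda^{-1/4}\log\eps^{-1}.
\label{eq:sup}
\end{equation}
Fix $k$, write $\ell=\ell(k)$ and $\lambda=\lambda(k)$, and use the formula
\[
\pi\log|f(k)|=\int_0^\infty\frac{\xi(k+y)-\xi(k-y)}y\,dy.
\]

Consider first $y<\ell$. All jumps of $\xi$ are downward. Between them, $\xi'(s)\lesssim\Lambda(s)/\ell(s)$ on $G$ by (iii), and $\xi'(s)\lesssim1/\ell(s)$ elsewhere. In view of \eqref{eq:slow},
\[
\xi(k+y)-\xi(k-y)\le\min\bigl\{\pi,\;C\ell^{-1}y\log y^{-1}\bigr\}.
\]
Splitting the integral at $y=\ell/\log\eps^{-1}$, we see that $y<\ell$ contributes at most $C+\pi\log\log\eps^{-1}$.

For $y>\ell$, write $\xi=\frac{\nu\pi}4\chi_B+\xi_0$. The difference $\chi_B(k+y)-\chi_B(k-y)$ vanishes for $y<d(k)$, and $\max\{d(k),\ell\}\ge\frac12\lambda$. So the first term contributes at most $C+\frac\pi4\log\lambda^{-1}$. As for $\xi_0$, every interval $E$ satisfies
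\[
\left|\int_E\xi_0(s)\,ds\right|\lesssim\sup_{s\in E}\ell(s).
\]
For the two linear pieces this follows from \eqref{eq:slow}. For $\Im h$ it follows by summing \eqref{eq:series}, since by \eqref{eq:vdC} the $n$th term contributes $\cO(n^{-5/3}\sup_E\ell)$. Consequently the function $\Xi(y):=\int_k^{k+y}\xi_0-\int_{k-y}^k\xi_0$ is $\cO(\ell)$ for $y\le\frac12\lambda$, and is $\cO(\eps^{2/3})=\cO(\lambda)$ for all $y$. Hence $\xi_0$ contributes
\[
\int_\ell^\infty\frac{\Xi'(y)}y\,dy=-\frac{\Xi(\ell)}\ell+\int_\ell^\infty\frac{\Xi(y)}{y^2}\,dy=\cO(1).
\]
Adding the three contributions proves \eqref{eq:sup}.

\smallskip\noindent\emph{Step 5: conclusion.}
Since $\log|f|$ is the Poisson integral of its boundary values, \eqref{eq:sup} shows that $f$ is bounded in $\C_+$. As $f=1+\cO(k^{-1})$, we have $f\in1+\cH_+$. By \eqref{eq:F} and \eqref{eq:sup},
\[
|f-v|\le\max\{|f|,|v|\}\min\{2,|F|\}\lesssim d^{-1/4}\min\{2,|F|\}\log\eps^{-1}.
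\]
Therefore
\[
\|f-v\|^2\lesssim(\log\eps^{-1})^2\left(\int_{d<\eps^{2/3}}d^{-1/2}\,dk+\eps^{-1/3}\|F\|^2\right)\lesssim\delta^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
We begin with the residual of the pair \eqref{eq:v}, writing $z_\pm=e^{-\myi\psi}v_\pm$.
\begin{itemize}
\item Outside $I$, $\rho[v]=0$.
\item On $B$, $z_+=|P|$ and $z_-=-\myi\nu|P|$. Hence $\rho[v]=(p_1+p_2)|P|^2$.
\item On $G_+$, $z_+=2P\cos\psi$ and $z_-=Pe^{-\myi\psi}$. Here $p_1\ge\frac12$, while $|1-2p_1|$ and $p_2$ are at most $e^{-2\tau/\eps}$. Hence $\rho[v]\lesssim P^2e^{-2\tau/\eps}$.
\item On $G_-$, $z_+=Pe^{-\myi\psi}$ and $z_-=-2\myi P\sin\psi$. The same bound holds, with the roles of $p_1$ and $p_2$ exchanged.
\end{itemize}
By (i) and Lemma~\ref{lem:tau}, the integrals of $p_1+p_2$ over $B$ and of $e^{-2\tau/\eps}$ over $I$ are $\cO(\eps^{2/3})$. Treating the set $\{d<\eps^{2/3}\}$ separately, we obtain
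\begin{equation}
\cE(v)^2\lesssim\int_{d<\eps^{2/3}}d^{-1/2}\,dk+\eps^{-1/3}\eps^{2/3}\lesssim\eps^{1/3}.
\label{eq:Ev}
\end{equation}

Let $f_+$ be the function given by Lemma~\ref{lem:trial} for $\phi$. Let $f_-$ be the complex conjugate of the function given by the same lemma for $-\phi$. The latter choice replaces $G_+$ by $G_-$ and $\psi$ by $\nu\pi/2-\psi$. Thus
\[
f_\pm\in1+\cH_\pm,\qquad\|f_\pm-v_\pm\|\lesssim\delta.
\]
Furthermore, $e^{-\myi\psi}(f_+-v_+)$ is real on $G_+\cup B$, and $p_2\ge\frac12$ off this set. Likewise, $e^{-\myi\psi}(f_--v_-)$ is imaginary on $G_-\cup B$, and $p_1\ge\frac12$ off this set. Since $p_1,p_2\le1$ everywhere, \eqref{eq:E} gives
\[
\rho[f-v]\lesssim|f_+-v_+|^2+|f_--v_-|^2.
\]
Together with \eqref{eq:Ev}, this shows that $\cE(f)\lesssim\delta$. As $v_+=P$ outside $I$, Lemma~\ref{lem:energy} yields
\begin{equation}
\|u^{(\nu)}-P^{(\nu)}\|_{L^2(\R\setminus I)}\lesssim\delta,\qquad\nu=\pm1.
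\label{eq:uP}
\end{equation}

It remains to extract two Laurent coefficients. By \eqref{eq:u},
\[
u^{(1)}-u^{(-1)}=\myi e^{\myi\sigma/\eps}W\cdot\bigl(u^{(1)}+u^{(-1)}\bigr),
\]
so we compare $\myi e^{\myi\sigma/\eps}W$ with
\begin{equation}
W_0:=\frac{P^{(1)}-P^{(-1)}}{P^{(1)}+P^{(-1)}}=\tanh\left(\frac14\log\frac{k-\beta}{k-\alpha}\right)
=-\frac{\beta-\alpha}{4k}-\frac{\beta^2-\alpha^2}{8k^2}+\cO(k^{-3}).
\label{eq:W0}
\end{equation}
(If $B$ is empty, $W_0=0$.) We have $|W_0|<1$ off $B$. By Lemma~\ref{lem:Schur}, the difference $D:=\myi e^{\myi\sigma/\eps}W-W_0$ is therefore analytic and bounded by $2$ off $I$. On $\R\setminus I$, the inequalities $|W|\le1$ and $P^{(1)}+P^{(-1)}\ge2$ give
\[
|D|\le|u^{(1)}-P^{(1)}|+|u^{(-1)}-P^{(-1)}|.
\]

In the variable $\zeta=k_\fa/k$, then, $D=\sum_jD_j\zeta^j$ is bounded by $2$ in the unit disk. By \eqref{eq:uP}, its norm in $L^2(-1,1)$ is $\cO(\delta)$. Fix $n\ge3$. On $[-\varrho,\varrho]$ with $\varrho\le\frac12$, $D$ differs from its Taylor polynomial of degree $n-1$ by at most $4\varrho^n$. All norms on polynomials of that degree are equivalent, so after rescaling we find
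\[
\varrho^j|D_j|\le C_n\bigl(\varrho^{-1/2}\delta+\varrho^n\bigr),\qquad j=1,2.
\]
The choice $\varrho=\delta^{1/n}$ gives $|D_1|+|D_2|\lesssim\delta^{1-5/(2n)}$, which is $\cO(\eps^\gamma)$ for large $n$. Comparing \eqref{eq:W} with \eqref{eq:W0} proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:boundary}}
\label{sec:boundary}
Let $x=0$ and $t>0$. We take $\sigma=S(t)$, $B=[\fa(t),\fb(t)]$, and
\begin{equation}
g(k):=\int_0^t\Bigl[(U(s)-2k)\,r(k;s)+2k^2+\tfrac12S'(s)\Bigr]ds.
\label{eq:g}
\end{equation}
The integrand is $\cO(k^{-1})$ by \eqref{eq:S}, so $g$ has the properties required in \S\ref{sec:scalar}. Since $\beta-\alpha=2H(t)$ and $\beta+\alpha=-U(t)$, the theorem follows from Proposition~\ref{prop} once we check admissibility. All constants below are uniform on compact subsets of $(0,\infty)\setminus\{t_\fa,t_\fb\}$. At $t=t_\fa$ or $t=t_\fb$, one component of $(k_\fa,k_\fb)\setminus B$ is simply absent.

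From \eqref{eq:tauPhi}, \eqref{eq:phi}, and \eqref{eq:g} we read off
\begin{equation}
\Delta(k)=\Delta(k;t),\qquad\phi(k)=\int_t^{t_-(k)}(U(s)-2k)\,\Re r_+(k;s)\,ds.
\label{eq:phi-explicit}
\end{equation}
For $k\in B$ we have $t_-(k)\le t\le t_+(k)$, so $\phi=0$. With Lemma~\ref{lem:tau}, this proves (i).

Next let $k\in(k_\fa,\alpha)$, and let $T(k)$ be the solution of $\fa(T)=k$ between $t$ and $t_\fa$. If $t<t_\fa$, then $T=t_-(k)>t$ and $\Delta=0$. If $t>t_\fa$, then $T=t_+(k)<t$ and $\Delta=\tau$. In both cases the upper limit in \eqref{eq:phi-explicit} can be replaced by $T(k)$. Hence $\phi$ is continuous up to $k_\fa$ and $\alpha$, and
\begin{equation}
\phi'(k)=\int_t^{T(k)}w(k,s)\,ds,\qquad w:=\frac\partial{\partial k}\bigl[(U-2k)r\bigr]=\frac{2H^2-2k(2k+U)}r.
\label{eq:w}
\end{equation}
The same statements hold on $(\beta,k_\fb)$, with $\fb$ in place of $\fa$.

If $k<\fa(s)$, then $r<0$, $k<-H$, and $2k+U<-2H$, so the numerator of $w$ is less than $-2H^2$. If $\fb(s)<k<0$, then $r>0$ and the numerator exceeds $2H^2$. In either case
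\begin{equation}
w>2H^2/|r|>0.
\label{eq:wpos}
\end{equation}
So $\phi'$ has the sign of $T-t$, which proves (ii).

We verify (iii) on $(k_\fa,\alpha)$; the other interval is treated in the same way. Put $\kappa=k-k_\fa$ and $\kappa_1=\alpha-k_\fa$. Because the minimum of $\fa$ is nondegenerate, $y=\sqrt{\fa(s)-k_\fa}$ is a smooth coordinate on the closed interval between $t_\fa$ and $t$. In this coordinate $r^2=(y^2-\kappa)(\fb(s)-k)$. Substituting $y=\sqrt\kappa\cosh\vartheta$ in \eqref{eq:w} gives
\[
|\phi'(k)|=\int_{\sqrt\kappa}^{\sqrt{\kappa_1}}\frac{A(\kappa,y)\,dy}{\sqrt{y^2-\kappa}}
=\int_0^{L}A(\kappa,\sqrt\kappa\cosh\vartheta)\,d\vartheta,\qquad
L:=\operatorname{arsinh}\sqrt{\frac{\kappa_1-\kappa}\kappa},
\]
where $A$ is smooth and positive on the compact set $0\le\sqrt\kappa\le y\le\sqrt{\kappa_1}$. It follows that $|\phi'|\asymp L\asymp d^{1/2}\Lambda$. Moreover
\begin{equation}
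L'=-\frac{\sqrt{\kappa_1}}{2\kappa\sqrt{\kappa_1-\kappa}}<0,\qquad
L\lesssim\frac{\sinh L}{\sqrt\kappa}=\frac{\sqrt{\kappa_1-\kappa}}\kappa\lesssim|L'|.
\label{eq:L}
\end{equation}
Differentiating the $\vartheta$-integral, we get $|\phi''|\lesssim|L'|+L+\kappa^{-1/2}\sinh L\lesssim|L'|$. Thus (iii) holds with $K=1$, and the theorem is proved.\qed

\subsection{Proof of Theorem~\ref{thm:initial} and Corollary~\ref{cor}}
Here we need only the following information about $\Phi$.

\begin{lemma}\label{lem:Phi}
On $(k_\fa,k_\fb)$, the function $\Phi$ is of class $C^2$ and satisfies $\Phi'\le0$, $1-\Phi'\asymp\Lambda$, and $|\Phi''|\lesssim|\Lambda'|$. Also $\Phi'(k_0)=0$.
\end{lemma}
\begin{proof}
For $k\ne k_0$ we have $-\Phi'(k)=\int_0^{t_-(k)}w\,ds$, which is positive by \eqref{eq:wpos}.

Suppose that $\kappa:=|k-k_0|>0$ is small. Let $l$ be complex with $|l-k|\le\kappa/4$, and let $s$ lie in the disk $|h_0^2s-\kappa^2|\le\kappa^2$. By Assumption~\ref{ass},
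\[
r(l;s)^2=(l-k_0)^2-h_0^2s+o(\kappa^2),\qquad\text{so}\qquad
\bigl|r(l;s)^2-(\kappa^2-h_0^2s)\bigr|\le\bigl(\tfrac9{16}+o(1)\bigr)\kappa^2.
\]
By Rouch\'e's theorem, $r(l;\cdot)^2$ has exactly one zero in the disk and none on its boundary circle. For real $l$, the function $r(l;\cdot)^2$ changes sign along the real diameter, so that zero is $t_-(l)$. Hence
\[
\Phi(l)=\tfrac12S(0)-\tfrac12\oint(U(s)-2l)\,r(l;s)\,ds,
\]
where the circle is traversed once from $s=0$ and $r$ is continued from the value $l-k_0$. This integral is analytic in $l$ and is $\cO(\kappa^3)$. Cauchy's estimates give $\Phi'(k)=\cO(\kappa^2)$ and $\Phi''(k)=\cO(\kappa)$. This proves the lemma on some interval $|k-k_0|\le\kappa_0$.

Now choose $t_1<\min\{t_\fa,t_\fb\}$ so small that $[\fa(t_1),\fb(t_1)]$ lies within $\kappa_0/2$ of $k_0$. For $|k-k_0|\ge\kappa_0$,
\[
-\Phi'(k)=\int_0^{t_1}w(k,s)\,ds+\phi'(k),
\]
where $\phi$ is the function of \S\ref{sec:boundary} at time $t_1$. The first term is positive, and it is bounded together with its $k$-derivative. By \S\ref{sec:boundary}, in particular \eqref{eq:L}, the second term is $\asymp\Lambda$ and its derivative is $\lesssim1/\dist(k,\partial I)=|\Lambda'|$.
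\end{proof}

The lemma shows that $X(t)\ge0$ and $X(0)=0$. Fix $t\ge0$ and $x_0>0$, and let $x\ge X(t)+x_0$. We take $g=0$, $\sigma=0$, and $B$ empty. Then $\Delta=0$ and
\[
\phi'=x+4tk-\Phi'\ge x_0,
\]
so $(k_\fa,k_\fb)$ is a single void. Since $\phi'$ differs from $x+1-\Phi'$ by a bounded amount, Lemma~\ref{lem:Phi} gives $\phi'\asymp x+\Lambda$ and $|\phi''|\lesssim|\Lambda'|$. Thus (iii) holds with $K=1+x$ and $L=(x+\Lambda)/(1+x)$, and the constants do not depend on $x$. Proposition~\ref{prop} now gives $\tq(x,t)=\cO(\eps^\gamma)$ uniformly for $x\ge X(t)+x_0$. This proves Corollary~\ref{cor}, and for $t=0$ it proves Theorem~\ref{thm:initial}.\qed

\section{Concluding Remarks}
\begin{remark}
We do not claim that the exponent $\frac16$ is optimal. It arises as the $L^2$ norm of $P$ on the intervals of length $\eps^{2/3}$ at the band edges. These are the intervals that the Airy parametrices of \cite{MQ} resolve, and on them our trial function only has to be of the right size.
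\end{remark}

\begin{remark}
Proposition~\ref{prop} uses no analytic continuation of $\phi$ or $\tau$, and it applies at any $(x,t)$ for which an admissible pair is available. We have not constructed such pairs in the plane-wave region $x>0$ of \cite[Corollary 2]{MQ}. The method relies on the positivity of $p_1$ and $p_2$, and hence on the defocusing sign in \eqref{eq:NLS}.
\end{remark}

\begin{remark}
As in \cite{MQ}, the theorems describe the solution $\tq$ generated by Riemann-Hilbert Problem~\ref{rhp}. They do not estimate its distance, in the interior of the quarter plane, from an exact solution of \eqref{eq:NLS}--\eqref{eq:data}.
\end{remark}

\end{document}
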